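# The exact Berry–Esseen rate for the largest sample correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lin and Shao bounded the error in approximating the null distributions of two maximum-correlation statistics by $O(n^{-1/2}(\log n)^{5/2})$ when $p\asymp n^\alpha$. We determine the error exactly. Under Cramér's condition and $4+4\alpha$ moments it is asymptotic to an explicit constant times $(\log p)^k/n$, with $k\in\{1,2,3\}$, and the moment exponent is optimal. We also improve both of their bounds without any smoothness assumption. Finally, for every $\alpha>0$, we give necessary and sufficient conditions for the Gumbel limit and, under Cramér's condition, for prescribed rates.

## 1. Introduction and results

### 1.1 Setting

Let $X_{li}$ ($l\le n$, $i\le p$) be independent copies of a nondegenerate random variable $X$ with finite variance. Assume $p=p_n\asymp n^\alpha$ for a fixed $\alpha>0$. Our statistics are affine invariant, so we take $EX=0$ and $EX^2=1$. Let $\bar X_i$ be the mean of column $i$ and put $\hat\sigma_i^2=n^{-1}\sum_l(X_{li}-\bar X_i)^2$.

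Fix $d\in\{1,2\}$. If $d=1$, let $J_1=\{1,\dots,n\}$. If $d=2$, let $J_1=\{1,\dots,\lfloor n/2\rfloor\}$ and let $J_2$ be its complement. Define $T_{ij}=(T_{ij}^m)_{m\le d}$ and $M_n$ by
$$
T_{ij}^m=\sqrt{\frac dn}\sum_{l\in J_m}\frac{(X_{li}-\bar X_i)(X_{lj}-\bar X_j)}{\hat\sigma_i\hat\sigma_j},
\qquad M_n=\max_{i<j}|T_{ij}|^2,
$$
with $0/0=0$. For $d=1$, $M_n$ is $n$ times the largest squared Pearson correlation, which is Jiang's statistic [2]. For $d=2$, $\mathcal W_n=M_n-4\log p$ is the statistic of Liu, Lin and Shao [1].

Let $F$, $\bar F=1-F$ and $f$ be the distribution function, tail and density of $\chi^2_d$. Put $N=\binom p2$ and
$$
\Delta_n=\sup_u|P(M_n\le u)-F(u)^N|.
$$
For $d=2$ put also $G(y)=\exp(-\frac12\mathrm e^{-y/2})$ and $\Delta_n^G=\sup_y|P(\mathcal W_n\le y)-G(y)|$. Elementary calculus gives
$$
\sup_u|F(u)^N-\mathrm e^{-N\bar F(u)}|=O(p^{-2}),\qquad
\sup_y|F(4\log p+y)^N-G(y)|\sim\frac1{\mathrm ep}\quad(d=2).\tag{1}
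$$
For both values of $d$, the usual Gumbel limit theorem is equivalent to $\Delta_n\to0$.

### 1.2 Previous results

**The limit law.** Jiang [2] proved it for $d=1$ with $n/p$ tending to a positive constant, and Zhou [3] weakened the moment assumption. Liu, Lin and Shao [1] proved it for both statistics and all $\alpha$, assuming
$$x^{1+2\alpha}P(|X_{11}X_{12}|\ge\sqrt{x\log x})\to0.$$
For $d=1$ and $\alpha=1$, Li, Liu and Rosalsky [4] found a necessary and sufficient condition, and Li, Qi and Rosalsky [5] established the equivalence assuming only a finite variance. Exponentially large $p$ is treated in [6, 7].

**The rate.** The best proved bound I know of is in [1, Theorems 1.1 and 1.2]. If $\alpha>3/4$ and $E|X|^{3+4\alpha}<\infty$, then
$$
\Delta_n^G\ \ (d=2)\quad\text{and}\quad\Delta_n\ \ (d=1)\quad\text{are}\quad O\big(n^{-1/2}(\log n)^{5/2}\big).\tag{2}
$$
Remark 1.1 of [1] leaves the optimal logarithmic factor open. Shao and Zhou [7, Remark 2.2] suggest a rate of order $n^{-1/2}$ for $d=1$, without proof.

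Koike [8] obtained high-dimensional Edgeworth expansions with remainder $n^{-1}$ up to logarithms. They concern sums of sub-exponential vectors with Stein kernels, and do not cover sample correlations under polynomial moment assumptions.

### 1.3 New results

Cramér's condition is
$$
\limsup_{|t|\to\infty}|E\mathrm e^{\mathrm itX}|<1.\tag{C}
$$
It holds whenever the law of $X$ has an absolutely continuous component. The effect of heavy tails is measured by
$$
w_n(a)=nP\Big(\max_{i<j\le p}|X_{1i}X_{1j}|>a\sqrt{n\log p}\Big).
$$
If $E|X|^r<\infty$, a union bound gives
$$
w_n(a)=o\big(n^{1+2\alpha-r/2}(\log n)^{-r/2}\big).\tag{3}
$$
When $\kappa=EX^3$ and $\mu=EX^4$ are finite, define the following constants.

| | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| $d=1$ | $1/2$ | $(\mu^2-6\mu+3)/24$ | $\kappa^4/72$ |
| $d=2$ | $1/4$ | $(\mu^2-4\mu+1)/16$ | $5\kappa^4/288$ |

Put
$$
g(u)=2uf(u)\Big[c_1+c_2(u-d-2)+c_3\big(u^2-2(d+4)u+(d+2)(d+4)\big)\Big].
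$$

**Theorem 1 (bounds and expansion).** Let $E|X|^r<\infty$ with $r>2$. Let $\varepsilon>0$ and $R_n=w_n(1/4)+pn^{1-r/2+\varepsilon}$.

(a) If $d=1$, then $\Delta_n=O\big(\sqrt{(\log n)/n}+R_n\big)$.

(b) If $d=2$, then $\Delta_n=O\big(n^{-2/3+\varepsilon}+p^{-1}n^{-1/2+\varepsilon}+R_n\big)$.

(c) Under (C), $\Delta_n=O\big((\log n)^3/n+R_n\big)$ for both values of $d$. If also $r>4$, then uniformly in $u>0$,
$$
P(M_n\le u)=F(u)^N-\frac NnF(u)^{N-1}g(u)+O\big(n^{-3/2+\varepsilon}+p^{-1}n^{-1+\varepsilon}+R_n\big).
$$

Under exactly the hypotheses of (2), parts (a) and (b) give
$$
\Delta_n^G=o\big(n^{-1/2}(\log n)^{-3/2-2\alpha}\big)\quad(d=2),\qquad
\Delta_n=O\big(n^{-1/2}(\log n)^{1/2}\big)\quad(d=1).
$$
With $10/3+4\alpha$ moments, the first bound becomes $O(n^{-2/3+\varepsilon})$, even for lattice data.

**Theorem 2 (exact rate).** Assume (C) and $E|X|^{4+4\alpha}<\infty$. Let $k$ be the largest index with $c_k\ne0$. Then
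$$
\Delta_n\sim\frac{|c_k|}{\mathrm e}\,\frac{(4\log p)^k}{n}.
$$
For $d=2$, $\Delta_n^G$ has the same asymptotics if $\alpha\ge1$, and $\Delta_n^G\sim1/(\mathrm ep)$ if $\alpha<1$.

**Theorem 3 (necessity and sharpness).** Assume only a finite variance.

(a) For every $\alpha>0$ and both values of $d$, $\Delta_n\to0$ if and only if $w_n(1)\to0$.

(b) Let $\omega_n=n^{-\gamma}(\log n)^\lambda$ with $\gamma>0$ and $\lambda\in\mathbb R$. If $\Delta_n=O(\omega_n)$, then $w_n(1)=O(\omega_n)$, and $E|X|^r<\infty$ for all $0<r<2+4\alpha+2\gamma$. Conversely, if (C) holds and $(\log n)^3/n=O(\omega_n)$, then $w_n(1)=O(\omega_n)$ implies $\Delta_n=O(\omega_n)$.

(c) If $d=1$ and $P(X=\pm1)=1/2$, then $\Delta_n\asymp\sqrt{(\log n)/n}$.

By (b), the exponent $4+4\alpha$ in Theorem 2 cannot be lowered. By (c), the optimal power of the logarithm in (2) for $d=1$ is $1/2$, which settles Remark 1.1 of [1]. Part (c) also shows that (C) cannot be dropped from Theorem 2.

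**Method.** The Chen–Stein bound used in [1] has an error of order at least $1/p$. We replace it by a recursion over connected graphs, in the spirit of cluster expansions for non-occurrence probabilities [9]. We then expand the joint law of finitely many correlations to arbitrary polynomial accuracy, using polynomial approximants as in Bhattacharya and Ghosh [10]. High frequencies are controlled by swapping entries within a column, which leaves the self-normalization unchanged. The two-level truncation follows [1], and the exponent $2/3$ comes from Esseen's argument for balls [11].

Throughout, $n$ is large and $c,C$ are positive constants independent of $n$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

## 2. A decoupling lemma

We regard pairs $e=ij$ as edges of the complete graph on $\{1,\dots,p\}$.

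**Lemma 4.** Let $\mathcal A_{ij}$ be events determined by columns $i$ and $j$, each of probability $q>0$. Fix $K\ge2$. Suppose that every connected edge set $H$ with $|H|\le K$ satisfies
$$
\Big|q^{-|H|}P\Big(\bigcap_{e\in H}\mathcal A_e\Big)-1\Big|\le\eta\le1 .
$$
If $\theta=Kpq\le1/4$, then
$$
\big|P(\text{no }\mathcal A_e\text{ occurs})-(1-q)^N\big|\le2\theta\eta+3\theta^{K-1}.
$$

*Proof.* For disjoint edge sets $H,\Gamma$, let $\pi(H,\Gamma)$ be the probability that all events indexed by $H$ occur and none indexed by $\Gamma$ occurs. Write $\pi(\Gamma)=\pi(\emptyset,\Gamma)$. Let $D_k$ be the maximum of $|q^{-k}\pi(H,\Gamma)-\pi(\Gamma)|$ over such pairs with $H$ connected and $|H|=k$. Then $D_K\le2$.

Let $k<K$. List the edges of $\Gamma$ that meet $H$ as $e_1,\dots,e_v$, so that $v\le Kp$. Let $\Gamma_0$ be the rest of $\Gamma$, and put $\Gamma_j=\Gamma_0\cup\{e_1,\dots,e_j\}$. The events indexed by $\Gamma_0$ are independent of those indexed by $H$. Splitting according to the first $\mathcal A_{e_j}$ that occurs gives
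$$
\begin{aligned}
\pi(H,\Gamma)&=\pi(H,\emptyset)\pi(\Gamma_0)-\sum_j\pi(H\cup\{e_j\},\Gamma_{j-1}),\\
\pi(\Gamma)&=\pi(\Gamma_0)-\sum_j\pi(\{e_j\},\Gamma_{j-1}).
\end{aligned}
$$
Hence $D_k\le\eta1_{\{k\ge2\}}+\theta(D_{k+1}+D_1)$. Iteration gives $D_1\le\frac43\theta\eta+2\theta^{K-1}+\frac13D_1$, so $D_1\le2\theta\eta+3\theta^{K-1}$.

Finally, $|\pi(\Gamma\cup\{e\})-(1-q)\pi(\Gamma)|\le qD_1$ for $e\notin\Gamma$. Adding the edges one at a time gives a total error of at most $qD_1\sum_{j\ge0}(1-q)^j=D_1$. ∎

## 3. The joint characteristic function

Assume $E|X|^r<\infty$ with $r>2$. In proving Theorem 1 we may take $\varepsilon<\min(\alpha,1)/10$. We may also assume $r/2-1\ge\alpha+\varepsilon$, since otherwise $R_n\to\infty$. Put
$$
\delta=\frac{\varepsilon}{10r},\qquad b=n^{1/2-\delta},\qquad\beta=nb^{-r}.
$$
Then $20\delta<\varepsilon$, $\beta\le n^{-\alpha-3\delta}$ and $(p+n^{2\delta})\beta=O(R_n)$.

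Fix a connected graph $H$ with $k$ edges, and write $T=(T_e)_{e\in H}\in\mathbb R^{kd}$. Let $\Lambda_l$ be the maximum of $1$, of $|X_{li}|$ over vertices $i$ of $H$, and of $|X_{li}X_{lj}|$ over edges $ij$ of $H$. Then $E\Lambda_l^r<\infty$. The event $\mathcal G_H=\{\max_l\Lambda_l\le b\}$ satisfies
$$
\mathcal G_H=\bigcap_{e\in H}\mathcal G_e,\qquad P(\mathcal G_H^c)=O(\beta).
$$
Let $\tilde P=P(\cdot\mid\mathcal G_H)$. The rows are still i.i.d. under $\tilde P$.

If (C) is assumed, set $h=n^{-2}$. Otherwise set $h=C_0n^{-1/2}$, where $C_0$ is a sufficiently large constant.

**Proposition 5.** For every $A$ there are real polynomials $\Pi_n$, of degree bounded in $n$, such that
$$
\sup_{|t|\le1/h}\big|\tilde E\mathrm e^{\mathrm it\cdot T}-\mathrm e^{-|t|^2/2}\Pi_n(\mathrm it)\big|=O(n^{-A}).
$$
The following estimates hold coefficientwise.

(i) $\Pi_n=1+O(n^{-1/2}+\beta)$, and the even part of $\Pi_n$ is $1+O(n^{-1}+\beta)$.

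(ii) If $k=1$ and $r>4$, the average of $\Pi_n(z)$ over the orthogonal group of $\mathbb R^d$ is
$$1+n^{-1}\big(c_1|z|^2+c_2|z|^4+c_3|z|^6\big)+O(n^{-3/2}+\beta).$$

*Proof.* **Step 1: cumulants and a polynomial approximant.** For the vertices and edges of $H$, define the *basic sums*
$$
S_{ij}^m=\sqrt{\tfrac dn}\sum_{l\in J_m}X_{li}X_{lj},\qquad
U_i^m=\sqrt{\tfrac dn}\sum_{l\in J_m}X_{li},\qquad
V_i=\tfrac1n\sum_l(X_{li}^2-1).
$$
Give them *weights* $1,1,2$ respectively. A product of row-$l$ summands of total weight $w$ is bounded by $C(\Lambda_l/\sqrt n)^w$. Since $\Lambda_l\le\sqrt n$ under $\tilde P$, its $\tilde P$-expectation is $O(n^{-\min(w,r)/2})$. If $w\le r$, its expectations under $P$ and $\tilde P$ differ by $O(b^{-r})$. Cumulants add over rows, so:

> **(K)** A joint $\tilde P$-cumulant of basic sums of total weight $w$ is $O(n^{1-w/2}+\beta)$. If $w\le r$, it is within $O(\beta)$ of the corresponding $P$-cumulant.

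Under $P$, the basic sums are centered, and the $S_e^m,U_i^m$ are uncorrelated with variances $1+O(1/n)$. Thus every fixed $\tilde P$-moment of the basic sums is bounded.

The summands of $V_i$ are bounded by $n^{-2\delta}$, and their absolute first moments sum to $O(1)$. Rosenthal's inequality gives $\|V_i\|_{L^j(\tilde P)}\le C_jn^{-\delta}$ for every $j$. Put $\bar U_i=d^{-1/2}\sum_mU_i^m=\sqrt n\bar X_i$, so that $\hat\sigma_i^2=1+V_i-\bar U_i^2/n$. By Markov's inequality,
$$
|U_i^m|\le n^\delta\quad\text{and}\quad|\hat\sigma_i^2-1|\le n^{-\delta/2}\qquad\text{w.o.p.}\tag{4}
$$
The same argument proves (4) for a single column conditioned on $\max_l|X_{li}|\le b$.

Expanding the definition gives $T_{ij}=(S_{ij}-n^{-1/2}B_{ij})/(\hat\sigma_i\hat\sigma_j)$, where
$$
B_{ij}^m=\bar U_iU_j^m+\bar U_jU_i^m-\sqrt d\,\frac{|J_m|}{n}\bar U_i\bar U_j .
$$
Let $\tau$ be the Taylor polynomial of $(1+x)^{-1/2}$ of a sufficiently large fixed degree, and put
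$$
T^*_{ij}=(S_{ij}-n^{-1/2}B_{ij})\,\tau(V_i-\bar U_i^2/n)\,\tau(V_j-\bar U_j^2/n).
$$
By (4), $|T-T^*|\le n^{-A-1}$ w.o.p., so we may replace $T$ by $T^*$ when $|t|\le n$. Also $\|T^*-S\|_{L^j(\tilde P)}\le C_jn^{-\delta}$ for every $j$.

**Step 2: low frequencies.** Consider functions on $\{|t|\le n^{\delta/8}\}$ that are bounded by a power of $n$. Call such a function *almost polynomial* if, for every $A'$, it is uniformly within $O(n^{-A'})$ of a polynomial of degree bounded in $n$. This class is closed under sums and products. If $\varphi$ is in the class and $\varphi=O(n^{-c})$, then $\mathrm e^\varphi$, $\log(1+\varphi)$ and $(1+\varphi)^{-1}$ are in it too.

Let $\zeta_l$ be the contribution of row $l$ to the vector $S$. Since $|t\cdot\zeta_l|\le Cn^{-7\delta/8}$, Taylor's formula shows that $\varphi_m(t)=\tilde E\mathrm e^{\mathrm it\cdot\zeta_l}$, for $l\in J_m$, is almost polynomial. So is the same expectation with a product of row-$l$ summands inserted.

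We have $\sum_l\tilde E|\zeta_l|^3\le Cn^{-\delta}$ and $\varphi_m-1=O((1+|t|^2)/n)$. Together with (K), this gives
$$
\sum_m|J_m|\log\varphi_m(t)+\tfrac12|t|^2=O\big((1+|t|)^4n^{-\delta}\big)=O(n^{-\delta/2}).
$$
Hence $\mathrm e^{|t|^2/2}\tilde E\mathrm e^{\mathrm it\cdot S}$ is almost polynomial.

Let $\mathfrak m$ be a monomial in the basic sums. Expand it over row indices, and group the terms by the blocks and coincidences of those indices. By independence, $\tilde E[\mathfrak m\,\mathrm e^{\mathrm it\cdot S}]/\tilde E\mathrm e^{\mathrm it\cdot S}$ is a polynomial in the one-row expectations above and in the $1/\varphi_m$. Its degree is bounded and its coefficients are $O(n^C)$. So this ratio is almost polynomial as well.

The Taylor remainder of order $j$ for $\mathrm e^{\mathrm it\cdot(T^*-S)}$ has $L^1$ norm $O(n^{-7j\delta/8})$. It follows that $\mathrm e^{|t|^2/2}\tilde E\mathrm e^{\mathrm it\cdot T^*}$ is almost polynomial.

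Choose a polynomial approximating this function within $O(n^{-2A})$. On the unit ball, every fixed derivative of the difference is bounded uniformly in $n$. The degree-$L$ Taylor polynomial of the difference is therefore $O(n^{-2A})$ on the ball of radius $n^{-2A/(L+1)}$. Taking $L\ge2j$ shows that its coefficients of degree $j$ are $O(n^{-A})$.

The required approximation for $|t|\le n^{\delta/8}$ thus holds with $\Pi_n$ equal to a Taylor polynomial at $0$, of fixed degree at least $6$, of
$$
\mathrm e^{-|z|^2/2}\tilde E\mathrm e^{z\cdot T^*}.\tag{5}
$$

**Step 3: proof of (i).** Let $E_0$ denote expectation when the $S_e^m,U_i^m$ are independent standard normals and the $V_i$ are zero. The moment–cumulant formula and (K) give $\tilde E\mathfrak m=E_0\mathfrak m+O(n^{-1/2}+\beta)$ for every monomial $\mathfrak m$.

If $\mathfrak m$ has odd weight, then $E_0\mathfrak m=0$. If it has even weight, the error improves to $O(n^{-1}+\beta)$. Indeed, every partition of its factors then has an even number of parts of odd weight, and each such part contributes $O(n^{-1/2}+\beta)$.

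Now
$$
T_{ij}^*=S_{ij}\tau(V_i)\tau(V_j)-n^{-1/2}B_{ij}\tau(V_i)\tau(V_j)+n^{-1}(\text{a polynomial with bounded coefficients}).
$$
The first term contains only monomials of odd weight, and the second only monomials of even weight. So all moments of $T^*$ are standard Gaussian up to $O(n^{-1/2}+\beta)$, and those of even total order are so up to $O(n^{-1}+\beta)$. By (5), this proves (i).

**Step 4: proof of (ii).** Write $U,V$ and $U',V'$ for the basic sums of the two columns. Put $s=|z|^2$, $\nu=\mu-1$ and $\mathbf v=d^{-1/2}(1,\dots,1)$. All estimates in this step are coefficientwise in $z$, and $\equiv$ means equality up to $O(n^{-3/2}+\beta)$. By (K), we may discard cumulants of weight at least $5$ and compute the others under $P$.

The third and fourth cumulants of $X_{11}X_{12}$ are $\kappa^2$ and $\mu^2-3$. With $b_m=d|J_m|-n$, this gives
$$
\begin{aligned}
\mathrm e^{-s/2}\tilde E\mathrm e^{z\cdot S}\equiv1&+\frac{\kappa^2\sqrt d}{6\sqrt n}\sum z_m^3\\
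&+\frac1n\Big[\frac12\sum b_mz_m^2+\frac{d(\mu^2-3)}{24}\sum z_m^4+\frac{d\kappa^4}{72}\Big(\sum z_m^3\Big)^2\Big].
\end{aligned}\tag{6}
$$

By (K), a monomial with $j$ factors from $\{V,V'\}$ has expectation $O(n^{-j/2}+\beta)$. In $\mathrm e^{z\cdot(T^*-S)}-1$ we may therefore drop all terms with three or more factors from $\{V,V',n^{-1/2}\}$. What remains is
$$
-\frac{z\cdot B}{\sqrt n}+\frac{(z\cdot B)^2}{2n}+(z\cdot S)Q+\frac{(z\cdot S)^2(V+V')^2}{8}+\frac{(1+z\cdot S)(z\cdot B)(V+V')}{2\sqrt n},\tag{7}
$$
where
$$
Q=-\tfrac12(V+V')+\tfrac1{2n}(\bar U^2+\bar U'^2)+\tfrac38(V^2+V'^2)+\tfrac14VV'.
$$

Let $\langle\mathfrak m\rangle=\tilde E[\mathfrak m\,\mathrm e^{z\cdot S}]/\tilde E\mathrm e^{z\cdot S}$. A cumulant under this tilted law is obtained by appending $j$ copies of $z\cdot S$ to the untilted cumulant, dividing by $j!$, and summing over $j\ge0$. Hence
$$
\langle V\rangle\equiv\frac{\nu s}{2n},\qquad\langle V^2\rangle\equiv\frac\nu n,\qquad\langle VV'\rangle\equiv0,
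$$
$$
\langle U^mU'^{m'}\rangle=1_{\{m=m'\}}z_m\sqrt{d/n}+O(n^{-1}+\beta),\qquad
\langle U^mU'^{m'}V\rangle=O(n^{-1}+\beta).
$$
The same formulas hold with the columns interchanged. The tilted moments of $(U,U')$ are standard Gaussian up to $O(n^{-1/2}+\beta)$.

Up to coefficients of size $O(1/n)$, we have $z\cdot B=U^{\mathsf T}\mathbf KU'$ with
$$\mathbf K=\mathbf vz^{\mathsf T}+z\mathbf v^{\mathsf T}-(\mathbf v\cdot z)\mathbf v\mathbf v^{\mathsf T}.$$
Both $\sqrt d\sum_m\mathbf K_{mm}z_m$ and $\sum_{m,m'}\mathbf K_{mm'}^2$ equal $2s-(\mathbf v\cdot z)^2$. Therefore
$$
\Big\langle-\frac{z\cdot B}{\sqrt n}+\frac{(z\cdot B)^2}{2n}\Big\rangle\equiv\frac{-s+\frac12(\mathbf v\cdot z)^2}{n},
$$
$$
\langle Q\rangle\equiv\frac{1+\frac34\nu-\frac12\nu s}{n},\qquad\langle(V+V')^2\rangle\equiv\frac{2\nu}n .
$$

To insert a factor $z\cdot S$, replace $\mathrm e^{z\cdot S}$ by $\mathrm e^{\lambda z\cdot S}$ and differentiate at $\lambda=1$. The third, fourth and fifth terms of (7) then contribute to (5), respectively,
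$$
\frac{s-\frac14\nu s-\frac12\nu s^2}{n},\qquad\frac{\nu(s+s^2)}{4n},\qquad0.
$$
Adding all contributions,
$$
\mathrm e^{-s/2}\tilde E\mathrm e^{z\cdot T^*}\equiv\mathrm e^{-s/2}\tilde E\mathrm e^{z\cdot S}+\frac1n\Big[\frac{(\mathbf v\cdot z)^2}2-\frac{(\mu-1)s^2}4\Big].
$$
Averaging over the orthogonal group removes the cubic term in (6). It also removes the $b_m$ term, because $\sum b_m=0$. For $d=2$, the averages of $(\mathbf v\cdot z)^2$, $\sum z_m^4$ and $(\sum z_m^3)^2$ are $s/2$, $3s^2/4$ and $5s^3/8$. For $d=1$ they are $s$, $s^2$ and $s^3$. This gives (ii).

**Step 5: high frequencies.** It remains to show that $\tilde E\mathrm e^{\mathrm it\cdot T}$ is uniformly negligible for $n^{\delta/8}\le|t|\le1/h$.

Group the rows of each block into disjoint pairs $\pi=(l,l')$, leaving at most one row over. Put $D_{\pi j}=X_{lj}-X_{l'j}$. Call $\pi$ *tame* if all its entries in the columns of $H$ are at most $K_0$ in absolute value, where $K_0$ is a large constant.

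Choose a vertex $i$ and a block $m$ such that the coordinates $t^m_{ij}$, with $j$ adjacent to $i$, include a coordinate of $t$ of largest modulus. Independently for each tame pair in $J_m$, swap its two entries in column $i$ with probability $1/2$. The swaps preserve tameness and $\mathcal G_H$, so they preserve $\tilde P$. They also preserve all block sums of columns and all $\hat\sigma_j$.

Given the data, the new value of $t\cdot T$ is a constant plus $\sum_\pi\epsilon_\pi\xi_\pi(a)$. Here the $\epsilon_\pi$ are independent signs, and
$$
\xi_\pi(a)=1_{\{\pi\text{ tame}\}}D_{\pi i}\sum_{j:\,ij\in H}a_jD_{\pi j},\qquad
a_j=\frac{\sqrt d\;t^m_{ij}}{2\sqrt n\,\hat\sigma_i\hat\sigma_j}.
$$
Consequently, up to a negligible term from the failure of (4),
$$
|\tilde E\mathrm e^{\mathrm it\cdot T}|\le\tilde E\prod_\pi|\cos\xi_\pi(a)|\le\tilde E\exp\Big(-\frac12\sum_\pi\sin^2\xi_\pi(a)\Big).\tag{8}
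$$

First let $a$ be deterministic and work under $P$. With $\chi(x)=E\mathrm e^{\mathrm ixX}$,
$$
E\sin^2\Big(D_{\pi i}\sum_ja_jD_{\pi j}\Big)=\frac12E\Big[1-\prod_j|\chi(2a_jD_{\pi i})|^2\Big].
$$
The inequality $1-|\chi(x)|^2\ge c\min(1,x^2)$ always holds near $0$, and it holds for all $x$ under (C). So the last display is at least $c\min(1,|a|^2)$ for $|a|\le c_0$, where $c_0>0$ is a constant, and for all $a$ under (C). The tameness indicator lowers it by at most
$$
\min(1,|a|^2)\,E\Big[\Big(1+D_{\pi i}^2\sum_jD_{\pi j}^2\Big)1_{\{\pi\text{ not tame}\}}\Big].
$$
The lower bound therefore survives if $K_0$ is large.

Consider the range $cn^{\delta/8-1/2}\le|a|\le C/(h\sqrt n)$. When (C) is not assumed, choose $C_0$ so that this range lies in $|a|\le c_0$. For each $a$ in the range, Chernoff's inequality gives $\sum_\pi\sin^2\xi_\pi(a)\ge cn^{\delta/4}$, except with probability $\exp(-cn^{\delta/4})$.

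The sum is $Cn$-Lipschitz in $a$. A union bound over a $1/n$-net, which has polynomial size, makes the estimate simultaneous over the range w.o.p. It remains so under $\tilde P\le2P$. By (4), the random $a$ in (8) lies in this range w.o.p. Hence (8) is negligible. ∎

## 4. Tail probabilities

**Proposition 6.** The following hold uniformly for $u/\log n$ in a compact subset of $(0,\infty)$.

(i) With $\eta_n=n^{2\delta}(h+n^{-1}+\beta)$,
$$\tilde P(|T_e|^2>u\text{ for all }e\in H)=\bar F(u)^k(1+O(\eta_n)).$$

For a single edge, write $\tilde P(|T|^2>u)=\bar F(u)(1+\tilde\theta)$. Then:

(ii) If $d=1$, $\tilde\theta=O(\sqrt{(\log n)/n}+n^\delta\beta)$.

(iii) If $d=2$, $\tilde\theta=O(n^{-2/3+5\delta}+n^\delta\beta)$.

(iv) If (C) holds and $r>4$, $\tilde\theta=g(u)/(n\bar F(u))+O(n^\delta(n^{-3/2}+\beta))$.

*Proof.* Let $\phi$ be the standard normal density on $\mathbb R^{kd}$ and put $\psi_n=\Pi_n(-\nabla)\phi$. This is $\phi$ times a polynomial with bounded degree and coefficients. Its Fourier transform is $\mathrm e^{-|t|^2/2}\Pi_n(\mathrm it)$.

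Let $Z$ be an independent vector with a radial Schwartz density, positive at $0$, whose characteristic function $\varphi_Z$ is supported in the unit ball. For example, normalize the square of the Fourier transform of a nonnegative radial bump function with small support.

Given $A'$, take $A$ sufficiently large in Proposition 5. By Fourier inversion, the density of $T+hZ$ is uniformly within $O(n^{-A'-kd})$ of $E\psi_n(\cdot-hZ)$. Both functions have negligible mass outside the ball of radius $n$, so their $L^1$ distance is $O(n^{-A'})$. We choose $A'$ so that $n^{-A'}\le n^{-4}\bar F(u)^k$ throughout the range of $u$.

Put $x=\sqrt u$, $\rho=hn^\delta$ and $\Omega_x=\{y:|y_e|>x\text{ for all }e\}$. Note that $h|Z|\le\rho$ w.o.p. For every fixed $j$,
$$
\int_{\Omega_x}(1+|y|)^j\mathrm e^{\rho|y|}\phi(y)\,dy\le(\log n)^C\bar F(u)^k.\tag{9}
$$
Expand $\int_{\Omega_x}\psi_n(y-v)\,dy$ to second order in $v$ for $|v|\le\rho$. By (9) and the symmetry of $Z$,
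$$
\tilde P(T+hZ\in\Omega_x)=\int_{\Omega_x}\psi_n+O\big(n^\delta h^2\bar F(u)^k\big).\tag{10}
$$
Since $\Omega_x=-\Omega_x$, only the even part of $\Pi_n$ contributes to the integral. Thus
$$
\int_{\Omega_x}\psi_n=\bar F(u)^k\big(1+O(n^\delta(n^{-1}+\beta))\big).\tag{11}
$$

**(i)** Up to negligible terms, $\tilde P(T\in\Omega_x)$ lies between the two probabilities $\tilde P(T+hZ\in\Omega_{x\pm\rho})$. The integral of $|\psi_n|$ over $\Omega_{x-\rho}\setminus\Omega_{x+\rho}$ is at most $\rho(\log n)^C\bar F(u)^k$. Hence
$$
\tilde P(T\in\Omega_x)=\int_{\Omega_x}\psi_n+O\big(n^{2\delta}h\bar F(u)^k\big).\tag{12}
$$
With (11), this proves (i).

**(iv)** Here $h=n^{-2}$. In (12) we may replace $\Pi_n$ by its orthogonal average. We have
$$\nabla^2\phi=(|y|^2-d)\phi,\qquad(\nabla^2)^2\phi=\big(|y|^4-2(d+2)|y|^2+d(d+2)\big)\phi.$$
By the divergence theorem, $\int_{|y|^2>u}(\nabla^2)^j\phi$ for $j=1,2,3$ equals $2uf(u)$ times
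$$
1,\qquad u-d-2,\qquad u^2-2(d+4)u+(d+2)(d+4),
$$
respectively. Now use Proposition 5(ii) and (9).

**(ii)** Take $h=C_0n^{-1/2}$. By Proposition 5(i), the density of $T+hZ$ is at most $C\phi(x)$ within distance $2\rho$ of $\pm x$. The density of $Z$ is bounded below near $0$. So $T$ gives mass at most $Ch\phi(x)$ to each interval of length $h$ in that region. Conditioning on $Z$, we obtain
$$
\big|\tilde P(|T|>x)-\tilde P(|T+hZ|>x)\big|\le\tilde P\big(\big||T|-x\big|\le h|Z|\big)\le Ch\phi(x)\le Chx\bar F(u).
$$
Combine this with (10) and (11).

**(iii)** Take $h=C_0n^{-1/2}$ and $h'=n^{-2/3}$. It suffices to show that
$$
\big|\tilde P(|T+h'Z|>x)-\tilde P(|T+hZ|>x)\big|\le Cn^{-2/3+5\delta}\bar F(u).\tag{13}
$$
Indeed, (10) and (11) evaluate the second probability, and $h'Z$ can then be removed by moving $x$ to $x\pm h'n^\delta$.

Call a pair of rows *active* if it is tame and $|D_{\pi1}D_{\pi2}|\ge c$, for a small constant $c$. W.o.p., (4) holds and each block contains at least $L=\lfloor n^{1-4\delta}\rfloor$ active pairs. On this event, randomly swap the column-1 entries in the first $L$ active pairs of each block. As in Step 5, this preserves $\tilde P$.

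Given the data, the new value of $T$ is $T_0+Y$, where $T_0$ is fixed. The two coordinates of $Y$ are independent. Each has the form $\sum_{j\le L}\epsilon_ja_j$ with $c\le\sqrt n|a_j|\le C$.

By Hoeffding's inequality, $|Y|\le n^{-\delta}$ w.o.p., uniformly in the data. Thus both conditional probabilities in (13) are negligible unless $|T_0|>x-2n^{-\delta}$. By (i), applied at $x-3n^{-\delta}$, that event has probability $O(\bar F(u))$.

The Fourier transform of a disc of radius $x$ is $O(x^{1/2}|t|^{-3/2})$, by the standard Bessel function bound. By Parseval's formula, the two conditional probabilities differ by at most
$$
Cx^{1/2}\int_{|t|\le n^{2/3}}|t|^{-3/2}\min(1,|t|^2/n)\,|\varphi_Y(t)|\,dt,\tag{14}
$$
where $\varphi_Y$ is the conditional characteristic function of $Y$. Here we used $|\varphi_Z(h't)-\varphi_Z(ht)|\le C\min(1,|t|^2/n)$.

For any interval $I$ of length $\sqrt n$, Hölder's inequality gives
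$$
\int_I\prod_{j\le L}|\cos(a_jt)|\,dt\le\max_j\int_I|\cos(a_jt)|^L\,dt\le C\sqrt{n/L}.
$$
So $|\varphi_Y|$ has integral $O(n^{4\delta})$ over each square $\sqrt n(j+[0,1]^2)$, $j\in\mathbb Z^2$. Therefore (14) is at most
$$
Cx^{1/2}n^{4\delta-3/4}\sum_{j\in\mathbb Z^2,\ |j|\le Cn^{1/6}}(1+|j|)^{-3/2}\le Cn^{-2/3+5\delta}.
$$
This proves (13). ∎

## 5. Proofs of Theorems 1 and 2

Define $u_-<u_+$ by $N\bar F(u_-)=3\log n$ and $N\bar F(u_+)=n^{-2}$. Then $u_-\sim4\log p$ and $u_+=O(\log n)$.

**Lemma 7.** The probability that some edge $e$ has $|T_e|^2>u_-$ while $\mathcal G_e$ fails is $O(R_n)$.

*Proof.* Outside an event of probability $O(p\beta)+w_n(1/4)$, the following three statements hold:

- all entries satisfy $|X_{li}|\le b$;
- all products satisfy $|X_{li}X_{lj}|\le\frac14\sqrt{n\log p}$ for $i\ne j$;
- the bounds (4) hold for every column.

Assume them. Then $|T_{ij}|^2>u_-$ forces $|S_{ij}|>1.9\sqrt{\log p}$. If $\mathcal G_{ij}$ also fails, some row $l$ has $|X_{li}X_{lj}|>b$. Deleting that row from $S_{ij}$ leaves a vector $S_{ij}^{(l)}$, independent of row $l$, with
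$$
|S_{ij}^{(l)}|>(1.9-\sqrt2/4)\sqrt{\log p}>1.54\sqrt{\log p}.
$$

To bound the probability of this last inequality, condition on $\Lambda_{l'}\le b$ for all $l'\ne l$, with $\Lambda$ defined for the edge $ij$. This costs $O(\beta)$. Each unit projection of $S_{ij}^{(l)}$ then has mean $o(1)$, variance $1+o(1)$, and independent summands of size $O(n^{-\delta})$. By Bernstein's inequality, it exceeds $1.5\sqrt{\log p}$ with probability at most $p^{-9/8+o(1)}$. A fixed finite net of directions gives
$$P\big(|S_{ij}^{(l)}|>1.54\sqrt{\log p}\big)\le C(\beta+1/p)\le C/p.$$
The union bound over $i,j,l$ is at most $Cp^2\cdot nb^{-r}\cdot p^{-1}=Cp\beta$. ∎

**Proof of Theorem 1.** Let $u\in[u_-,u_+]$. Put $\mathcal A_e=\{|T_e|^2>u\}\cap\mathcal G_e$, and write $q=P(\mathcal A_e)=\bar F(u)(1+\theta)$. Then $\theta=\tilde\theta+O(\beta)=O(\eta_n)$ and $pq=O((\log n)/p)$. For each fixed connected $H$, Proposition 6(i) gives
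$$
P\Big(\bigcap_{e\in H}\mathcal A_e\Big)=P(\mathcal G_H)\,\tilde P(|T_e|^2>u\text{ for all }e\in H)=q^{|H|}(1+O(\eta_n)).
$$
Apply Lemma 4 with a fixed $K>1+2/\alpha$, and then Lemma 7. This yields
$$
P(M_n\le u)=(1-q)^N+O\Big(\frac{\eta_n\log n}p+n^{-2}+R_n\Big).\tag{15}
$$
Since $\theta\to0$ and $\lambda^2\mathrm e^{-c\lambda}$ is bounded for $\lambda\ge0$, Taylor's formula gives
$$
(1-q)^N=F^N-N\bar FF^{N-1}\theta+O(\theta^2),\qquad0\le N\bar FF^{N-1}\le1.
$$

For $u\in[u_-,u_+]$, Proposition 6(ii), (iii) and (iv) now give (a), (b) and the expansion in (c), respectively. The first bound in (c) follows for $r>4$ from $|g(u)|\le C(1+u)^3\bar F(u)$. For $r\le4$ it follows from $\theta=O(\eta_n)$, because then $\eta_n=O(R_n)$ under (C).

It remains to treat $u$ outside $[u_-,u_+]$. We have $F(u_-)^N\le n^{-3}$ and $1-F(u_+)^N\le n^{-2}$. The bound on $g$ shows that $Nn^{-1}F^{N-1}g=O(n^{-2})$ for $u\le u_-$ and for $u\ge u_+$. Monotonicity of $P(M_n\le u)$ therefore extends all the estimates to every $u$. ∎

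**Proof of Theorem 2.** Take $r=4+4\alpha$ and $\varepsilon$ small. By (3), the remainder in the expansion of Theorem 1(c) is $o(1/n)$. Thus
$$n\Delta_n=\sup_{u>0}NF(u)^{N-1}|g(u)|+o(1).$$

Since $2f(u)\sim\bar F(u)$, we have $g(u)/\bar F(u)\sim c_ku^k$ as $u\to\infty$. This ratio is bounded on bounded sets. The function $N\bar FF^{N-1}$ is largest where $N\bar F=1$. At that point $u\sim4\log p$, and the maximum tends to $1/\mathrm e$. For every fixed $a>4$, $N|g(u)|\to0$ uniformly in $u\ge a\log p$.

Hence the supremum is asymptotic to $|c_k|(4\log p)^k/\mathrm e$. The statements about $\Delta_n^G$ follow from (1), since $1/p=o(\Delta_n)$ when $\alpha\ge1$ and $\Delta_n=o(1/p)$ when $\alpha<1$. ∎

## 6. Proof of Theorem 3

Define $\hat w_n(a)\le w_n(a)$ by replacing each $|X_{1i}|$ with $\min(|X_{1i}|,\sqrt n)$ in the definition of $w_n(a)$. We first prove three facts. Fact 3 is a quantitative form of the single-large-row argument used for necessity in [5, 7].

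**Fact 1.** *Neither of the properties $w_n(a)\to0$ and $w_n(a)=O(\omega_n)$ depends on $a>0$.*

Given $a,a'$, take $n'=\lfloor cn\rfloor$ with $c$ so small that $a'\sqrt{n'\log p_{n'}}\le a\sqrt{n\log p_n}$. The pairs in $\{1,\dots,p_n\}$ are covered by boundedly many subsets of size at most $p_{n'}$. Hence $w_n(a)\le Cw_{n'}(a')$.

**Fact 2.** *Let $\gamma\ge0$. Suppose $\hat w_n(a)\le n^{-\gamma+o(1)}$. Then $E|X|^r<\infty$ for all $0<r<2+4\alpha+2\gamma$, and $w_n(a)\le\hat w_n(a)+n^{-\gamma-\alpha+o(1)}$.*

Put $x_n=(a^2n\log p)^{1/4}$. A row contains two entries of modulus greater than $x_n$ with probability at least $c\min\{1,pP(|X|>x_n)\}^2$. This probability is at most $\hat w_n(a)/n$. It follows that $P(|X|>x)\le x^{-(2+4\alpha+2\gamma)+o(1)}$ as $x\to\infty$. For the second claim, use $w_n(a)\le\hat w_n(a)+npP(|X|>\sqrt n)$.

**Fact 3.** *For fixed $a>0$ and large $n$,*
$$P\big(M_n>\tfrac1{16}a^2\log p\big)\ge\tfrac14\min\{1,\hat w_n(a)\}.$$

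Let $\mathcal E_l$ be the event that row $l$ contains entries $x=X_{li}$ and $y=X_{lj}$, with $i<j$, such that
$$\min(|x|,\sqrt n)\min(|y|,\sqrt n)>a\sqrt{n\log p}.$$
These events are independent, each of probability $\pi_0=\hat w_n(a)/n$. We may assume $\pi_0>0$.

On $\mathcal E_l$, take the first such pair $(i,j)$. Let $\mathcal E_l'\subset\mathcal E_l$ be the event that, after row $l$ is deleted:

- columns $i$ and $j$ each have sum of squares at most $2n$;
- the block sums of these two columns, and of their product, are at most $C\sqrt n$ in modulus.

The pair $(i,j)$ depends only on row $l$. So the law of large numbers and Chebyshev's inequality give $P(\mathcal E_l')\ge\frac34\pi_0$ when $C$ is large.

On $\mathcal E_l'$ we have $|x|,|y|\ge1$ and $|xy|>a\sqrt{n\log p}$. The centered sum of products over the block containing $l$ is therefore
$$
xy+O(\sqrt n)+O\big((|x|+\sqrt n)(|y|+\sqrt n)/n\big)=xy(1+o(1)).
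$$
Also $\hat\sigma_i^2\le3\max(1,x^2/n)$ and $\hat\sigma_j^2\le3\max(1,y^2/n)$. Hence $|T_{ij}|>\frac a4\sqrt{\log p}$.

With $L=\min\{n,\lceil1/(2\pi_0)\rceil\}$, Bonferroni's inequality gives
$$
P\Big(\bigcup_{l\le L}\mathcal E_l'\Big)\ge\tfrac34L\pi_0-\tbinom L2\pi_0^2\ge\tfrac12L\pi_0\ge\tfrac14\min(1,n\pi_0).
$$
This proves Fact 3.

**Proof of (a) and (b).** For (a), set $\gamma=0$ in what follows. Choose $a$ so large that $N\bar F(a^2(\log p)/16)\le n^{-\gamma-1}$. Fact 3 gives
$$\min\{1,\hat w_n(a)\}\le4\Delta_n+4n^{-\gamma-1}.$$
Facts 2 and 1 now yield both necessity statements, including the moment assertion.

Conversely, suppose $w_n(1)\to0$, or $w_n(1)=O(\omega_n)$. By Fact 1, the same holds for $w_n(1/4)$. By Fact 2, $E|X|^r<\infty$ for some $r>2+2\alpha+2\gamma$. For small $\varepsilon$ we then have $pn^{1-r/2+\varepsilon}=O(n^{-\gamma-c})$, and Theorem 1 gives the conclusions.

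**Proof of (c).** The upper bound is Theorem 1(a) with $r$ large. For the lower bound, note that the events $\mathcal G_e$ are certain. So (15) becomes
$$
P(M_n\le u)=(1-q(u))^N+o(n^{-1/2}),\qquad q(u)=P(T_{12}^2>u),\tag{16}
$$
uniformly on $[u_-,u_+]$.

Choose positive integers $\sigma\equiv n\pmod2$ such that $x=\sigma/\sqrt n$ satisfies $N\bar F(x^2)\to1$. Put $\Sigma=\sum_lX_{l1}X_{l2}$. Stirling's formula gives $P(\Sigma=\sigma)\sim2\phi(x)/\sqrt n$.

Given $\Sigma=\sigma$, the variables $\frac12\sqrt n(\bar U_1\pm\bar U_2)$ are independent sums of $(n\pm\sigma)/2$ random signs. Thus $(\bar U_1,\bar U_2)$ converges conditionally in law to a pair $(\xi,\xi')$ of independent standard normals. Moreover,
$$
\sqrt n\,T_{12}=\frac{\sigma-\bar U_1\bar U_2}{\sqrt{(1-\bar U_1^2/n)(1-\bar U_2^2/n)}}=\sigma-\bar U_1\bar U_2+o_P(1).
$$

The density of $\xi\xi'$ tends to infinity at $0$. We can therefore fix $a>0$ with $P(|\xi\xi'|<a)>2a$. Then
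$$
P(|T_{12}-x|<a/\sqrt n)\ge(4a+o(1))\phi(x)/\sqrt n,
$$
whereas the standard normal mass of this interval is $(2a+o(1))\phi(x)/\sqrt n$.

Since $T_{12}$ is symmetric, one of the two points $u=(x\pm a/\sqrt n)^2$ satisfies
$$
N|q(u)-\bar F(u)|\ge cN\phi(x)/\sqrt n\ge c\sqrt{(\log n)/n}.
$$
At that point $Nq(u)\to1$ and $N\bar F(u)\to1$. The mean value theorem and (16) give $\Delta_n\ge c\sqrt{(\log n)/n}$. ∎
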